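\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\F}{\mathcal{F}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eqdef}{\stackrel{\text{\tiny def}}{=}}

\title{A short proof of the multidimensional\\ Kruskal--Katona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh proved that $\binom{x}{r}^d$ distinct $d$-tuples of $r$-element sets
always have a shadow of size at least $\binom{x}{r-1}^d$, and described the
case of equality. We give a short proof of both statements, which extends an
entropy argument of Chao and Yu for $d=1$. It needs only the basic properties
of entropy and the AM--GM inequality. In particular, it does not assume any
form of the Kruskal--Katona theorem.
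\end{abstract}

\section*{Introduction}
Write $\binom{X}{r}$ for the collection of $r$-element subsets of a set $X$.
The \emph{shadow} $\partial\F$ of a family $\F\subset\binom{X}{r}$ is formed by
the $(r-1)$-element subsets of the members of $\F$. Kruskal \cite{kruskal} and
Katona \cite{katona} determined how small the shadow of a family of a given
size can be. A convenient version of their theorem, found by Lov\'asz
\cite[Ex.~13.31(b)]{lovasz}, says that $\abs{\F}=\binom{x}{r}$ implies
$\abs{\partial\F}\geq\binom{x}{r-1}$. Here $x\geq r$ may be any real number,
and $\binom{x}{r}$ stands for $x(x-1)\dotsb(x-r+1)/r!$. Short proofs of this
version were given by Keevash \cite{keevash} and by Chao and Yu \cite{chaoyu},
among others.

Motivated by a problem on convexity spaces \cite{bukh_radon}, Bukh \cite{bukh}
extended Lov\'asz's bound to families of $d$-tuples of sets. For
$\F\subset\binom{X}{r}^d$ put
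\begin{equation*}
\partial\F\eqdef\Bigl\{(T_1,\dotsc,T_d)\in\tbinom{X}{r-1}^d :
T_1\subset S_1,\dotsc,T_d\subset S_d\text{ for some }(S_1,\dotsc,S_d)\in\F\Bigr\}.
\end{equation*}
\begin{theorem}[Bukh]\label{thm}
Let $d,r\geq 1$ be integers and let $x\geq r$ be real. Every family
$\F\subset\binom{X}{r}^d$ with $\abs{\F}=\binom{x}{r}^d$ satisfies
\begin{equation*}
\abs{\partial\F}\geq\binom{x}{r-1}^d.
\end{equation*}
If equality holds and\/\footnote{The restriction $r\geq 2$ is left implicit in
\cite{bukh}. It cannot be dropped: for $r=1$ every non-empty family, product or
not, has a one-element shadow and so attains equality.} $r\geq 2$, then $x$ is
an integer and $\F=\binom{Y_1}{r}\times\dotsb\times\binom{Y_d}{r}$ for some
$x$-element sets $Y_1,\dotsc,Y_d\subset X$.
\end{theorem}

The proof in \cite{bukh}, which is the only one we know of for $d\geq 2$,
starts from the Kruskal--Katona theorem. It compresses the family, replaces it
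by a region in $\mathbb{R}^d$, constructs a smooth extension of Lov\'asz's
bound, and solves the resulting variational problem by a continuous deformation
and a compactness argument. None of these steps is needed below.

The closest earlier work is the proof of the case $d=1$ by Chao and Yu
\cite[Section~4.1]{chaoyu}. We take from them the idea of listing a random
member of the family in random order, the inequality \eqref{gap} between
successive conditional entropies, and the way it yields the bound. What we add
is that their scheme works in every dimension once it is applied to a randomly
chosen coordinate, conditioned on the coordinates before it. We also give a
direct proof of their inequality, from which the extremal families can be read
off. The use of the chain rule in \eqref{part} is a standard device, familiar
from the Llewellyn--Radhakrishnan proof of Shearer's inequality (see
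\cite[Section~3]{samotij}).

\section*{Proof}
All our random variables take finitely many values, and logarithms are natural.
Recall that the conditional entropy is $H(U\mid Z)=-\E\log p(U\mid Z)$, where
$p(u\mid z)=\Pr[U=u\mid Z=z]$. We use three textbook facts
\cite[Chapter~2]{coverthomas}: the chain rule
$H(U_1,\dotsc,U_n)=\sum_j H(U_j\mid U_1,\dotsc,U_{j-1})$; the inequality
$H(U\mid Z,Z')\leq H(U\mid Z)$; and the bound $H(U)\leq\log n$ for a variable
with $n$ values, which is attained by the uniform distribution.

The following lemma is an entropic form of the remark that, once an element has
been used, there is one choice fewer for the next.
\begin{lemma}[Proof deferred to p.~\pageref{lem_proof}]\label{lem}
Let $U,V,Z$ be random variables such that $U\neq V$ always, and the pairs
$(U,Z)$ and $(V,Z)$ have the same distribution. Put $a=e^{H(U\mid Z)}$ and
$b=e^{H(V\mid U,Z)}$. Then $a\geq b+1$. If $a=b+1$, then
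$\Pr[U=u\mid Z=z]=1/a$ for every possible value $(u,z)$ of $(U,Z)$.
\end{lemma}

Choose $(S_1,\dotsc,S_d)\in\F$ uniformly at random, and form a $d\times r$
matrix $M$ by writing the elements of $S_i$ in row $i$ in a uniformly random
order, independently for each $i$. Read $M$ row by row, from left to right, and
let $Z_{ik}$ be the list of the entries read before $M_{ik}$. Define
$h_1,\dotsc,h_r>0$ by
\begin{equation*}
\log h_k\eqdef\frac1d\sum_{i=1}^d H(M_{ik}\mid Z_{ik}).
\end{equation*}
The matrix $M$ is uniformly distributed on a set of size $r!^d\abs{\F}$. By the
chain rule, $d\log(h_1\dotsb h_r)=H(M)=\log(r!^d\abs{\F})$, that is,
\begin{equation}\label{whole}
h_1\dotsb h_r=x(x-1)\dotsb(x-r+1).
\end{equation}
Let $M'$ be $M$ without its last column. The rows of $M'$ list the sets of a
tuple in $\partial\F$, so $M'$ takes at most $(r-1)!^d\abs{\partial\F}$ values.
In the chain rule for $M'$, each entry $M_{ik}$ with $k<r$ is conditioned on
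only a part of $Z_{ik}$. Hence $d\log(h_1\dotsb h_{r-1})\leq H(M')$, and so
\begin{equation}\label{part}
h_1\dotsb h_{r-1}\leq (r-1)!\,\abs{\partial\F}^{1/d}.
\end{equation}

Now fix $1\leq k<r$. Pick a row $I\in\{1,\dotsc,d\}$ uniformly at random,
independently of $M$, and put
\begin{equation*}
U=M_{Ik},\qquad V=M_{I,k+1},\qquad Z=(I,Z_{Ik}).
\end{equation*}
Then $H(U\mid Z)=\log h_k$ and $H(V\mid U,Z)=\log h_{k+1}$. The entries of a
row are distinct, so $U\neq V$. For each $i$, swapping $M_{ik}$ with
$M_{i,k+1}$ changes neither $Z_{ik}$ nor the distribution of $M$, so $(U,Z)$
and $(V,Z)$ have the same distribution. Lemma~\ref{lem} therefore gives
\begin{equation}\label{gap}
h_k\geq h_{k+1}+1.
\end{equation}

If $h_r$ exceeded $x-r+1$, then by \eqref{gap} every $h_k$ would exceed
$x-k+1$, contrary to \eqref{whole}. Thus $h_r\leq x-r+1$, and \eqref{whole} and
\eqref{part} yield the desired bound:
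\begin{equation*}
\abs{\partial\F}^{1/d}\geq\frac{x(x-1)\dotsb(x-r+1)}{(r-1)!\,h_r}\geq\binom{x}{r-1}.
\end{equation*}

Suppose that equality holds and $r\geq 2$. Then $h_r=x-r+1$, so \eqref{gap} and
\eqref{whole} force $h_k=x-k+1$ for all $k$. In particular, for $k=1$ we have
equality in Lemma~\ref{lem}, with $a=x$. Since $Z_{11}$ is empty, taking $I=1$
shows that $M_{11}$ assumes each of its values with probability $1/x$. Let
$Y_i$ be the union of the $i$th coordinates of the tuples in $\F$. The values
of $M_{11}$ are exactly the elements of $Y_1$, whence $\abs{Y_1}=x$. Permuting
the coordinates affects neither $\abs{\F}$ nor $\abs{\partial\F}$, so likewise
$\abs{Y_i}=x$ for every $i$. The product
$\binom{Y_1}{r}\times\dotsb\times\binom{Y_d}{r}$ thus contains $\F$ and has the
same size as $\F$, and so it equals $\F$. This proves Theorem~\ref{thm}.

\section*{Deferred lemma}
\begin{proof}[Proof of Lemma~\ref{lem}]\phantomsection\label{lem_proof}
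Put $p(u\mid z)=\Pr[U=u\mid Z=z]$ and $q(v\mid u,z)=\Pr[V=v\mid U=u,Z=z]$. By
the definition of entropy, the positive random variables $p(U\mid Z)$ and
$q(V\mid U,Z)$ have geometric means $1/a$ and $1/b$, where the geometric mean
of $\xi$ is $e^{\E\log\xi}$. The variable $p(V\mid Z)$ is distributed as
$p(U\mid Z)$, so it too is positive with geometric mean $1/a$. Applying the
AM--GM inequality $e^{\E\log\xi}\leq\E\xi$ to each of the two summands, we get
\begin{equation*}
\frac1a+\frac ba\leq\E\left[p(U\mid Z)+\frac{p(V\mid Z)}{q(V\mid U,Z)}\right].
\end{equation*}
Conditioned on $U=u$ and $Z=z$, the expectation on the right becomes
\begin{equation*}
p(u\mid z)+\sum_{v\,:\,q(v\mid u,z)>0}p(v\mid z).
\end{equation*}
This is at most $1$, because $v=u$ does not occur in the sum. Hence
$1+b\leq a$. If $1+b=a$, then AM--GM is tight for $p(U\mid Z)$, which must then
be constant and equal to $1/a$.
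\end{proof}

\section*{Concluding remarks}
Lemma~\ref{lem} allows arbitrary side information $Z$, and this is why
dimension $d$ costs no more than dimension one. The choice of the row is simply
made a part of $Z$. As a result, we never have to compare sections of different
sizes, or to study the function $\binom{x}{r}\mapsto\binom{x}{r-1}$.

Bukh \cite{bukh} asked for the exact minimum of $\abs{\partial\F}$ for every
value of $\abs{\F}$. For $r\geq 2$ the bound of Theorem~\ref{thm} is attained
only when $x$ is an integer, and the present argument does not answer that
question.

\begin{thebibliography}{Buk12}
\bibitem[Buk10]{bukh_radon}
B.~Bukh.
\newblock Radon partitions in convexity spaces.
\newblock arXiv:1009.2384, 2010.

\bibitem[Buk12]{bukh}
B.~Bukh.
\newblock Multidimensional Kruskal--Katona theorem.
\newblock \emph{SIAM J. Discrete Math.}, 26:548--554, 2012. arXiv:1009.2375.

\bibitem[CT06]{coverthomas}
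T.~M. Cover and J.~A. Thomas.
\newblock \emph{Elements of Information Theory}.
\newblock Wiley, second edition, 2006.

\bibitem[CY24]{chaoyu}
T.-W. Chao and H.-H.~H. Yu.
\newblock Kruskal--Katona-type problems via the entropy method.
\newblock \emph{J. Combin. Theory Ser. B}, 169:480--506, 2024. arXiv:2307.15379.

\bibitem[Kat68]{katona}
G.~O.~H. Katona.
\newblock A theorem of finite sets.
\newblock In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages
187--207. Academic Press, 1968.

\bibitem[Kee08]{keevash}
P.~Keevash.
\newblock Shadows and intersections: stability and new proofs.
\newblock \emph{Adv. Math.}, 218:1685--1703, 2008. arXiv:0806.2023.

\bibitem[Kru63]{kruskal}
J.~B. Kruskal.
\newblock The number of simplices in a complex.
\newblock In \emph{Mathematical Optimization Techniques}, pages 251--278.
Univ. of California Press, 1963.

\bibitem[Lov79]{lovasz}
L.~Lov\'asz.
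\newblock \emph{Combinatorial Problems and Exercises}.
\newblock North-Holland, 1979.

\bibitem[Sam26]{samotij}
W.~Samotij.
\newblock Entropy methods in combinatorics.
\newblock arXiv:2607.24414, 2026.
\end{thebibliography}

\end{document}
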